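\documentclass[11pt,reqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Convexity of lens--shaped shrinkers and uniqueness of the thin ones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every embedded self--shrinking disk in a half--space of $\R^3$, meeting the boundary plane at a constant acute angle, is strictly convex. Hence every lens--shaped shrinker which is symmetric with respect to the plane of its unbounded surface encloses a convex region. For small angles we prove that there is exactly one such disk, and that it is rotationally symmetric.
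\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is about the classification of the simplest singularity models for the mean curvature flow of clusters of surfaces. A \emph{lens--shaped} cluster consists of two disks and an unbounded annulus, joined along a closed curve. Baldi, Haus and Mantegazza~\cite{BHM} constructed a rotationally symmetric one that shrinks by homothety. They left its uniqueness open, and they conjectured that every shrinker with the topology of a lens is rotationally symmetric.

For surfaces without junctions, the analogous classification has two halves. Brendle~\cite{Br} proved that an embedded shrinking sphere has positive mean curvature, and by Huisken's theorem~\cite{Hu} (see also~\cite{CM}) it is then round. Neither proof carries over to lenses. Brendle's argument uses the surface as a barrier from both sides, while the complement of a lens has a reentrant edge. Huisken's integral identity acquires a boundary term of the wrong sign, and it cannot give rigidity because the lens of~\cite{BHM} is not umbilic. For planar networks the problem is settled in~\cite{Lens} by means of a first integral, which has no counterpart for surfaces.

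We consider clusters made of a surface in the upper half--space, its mirror image, and the part of the horizontal plane outside them. The shrinker of~\cite{BHM} is of this form, and the flow of such clusters was studied by Freire~\cite{Fr} when the surface is a graph. We write $z=x\cdot e_3$ for the height of $x\in\R^3$.

\begin{definition}\label{def:cap}
Let $\theta\in(0,\pi/2)$. Let $\Sigma\subset\{z\ge0\}$ be a compact, connected, smooth, embedded surface with boundary $\Gamma=\Sigma\cap\{z=0\}\neq\emptyset$, which together with a bounded open subset $\Omega$ of the plane $\{z=0\}$ encloses a bounded region. Let $\nu$ be the outer unit normal of this region, $A=\nabla\nu$, $H=\tr A$, and let $n$ be the outer unit normal of $\Omega$ in the plane. We say that $\Sigma$ is a \emph{$\theta$--cap} if
\begin{equation}\label{shr}
H=x\cdot\nu\quad\text{on }\Sigma,\qquad\qquad
\nu=\sin\theta\,n+\cos\theta\,e_3\quad\text{on }\Gamma .
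\end{equation}
\end{definition}

A $\theta$--cap generates a shrinking cluster whose three surfaces have tensions $1$, $1$ and $2\cos\theta$. The cluster is lens--shaped when $\Sigma$ is a disk, and its angles are all of $120$ degrees when $\theta=\pi/3$. We do not assume that $\Sigma$ is a graph, or that it has any symmetry.

Our first result extends Brendle's theorem to every acute contact angle.

\begin{theorem}\label{thm:convex}
Let $\theta\in(0,\pi/2)$ and let $\Sigma$ be a $\theta$--cap. The following are equivalent:
\begin{itemize}
\item[$(i)$] $\Sigma$ is homeomorphic to a disk;
\item[$(ii)$] $H\ge0$ on $\Sigma$;
\item[$(iii)$] $A$ is positive definite on $\Sigma$, the set $\Omega$ is strictly convex and contains the origin, and $\Sigma$ is the graph of a concave function on $\overline\Omega$, with slope at most $\tan\theta$.
\end{itemize}
\end{theorem}

Taking $\theta=\pi/3$, we see that for clusters of the above form the topological conjecture of~\cite{BHM} reduces to a question about convex graphs. Our second result proves the conjecture, together with uniqueness, for thin lenses.

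\begin{theorem}\label{thm:thin}
There exists $\theta_0>0$ such that, for every $\theta\in(0,\theta_0)$, there is exactly one $\theta$--cap homeomorphic to a disk. It is rotationally symmetric about the vertical axis.
\end{theorem}

This is a global statement: the disk is not assumed to be close to the symmetric one. If we divide the height by $\tan\theta$ and let $\theta\to0$, problem~\eqref{shr} formally becomes
\begin{equation}\label{flame}
\Delta u-x\cdot\nabla u+u=0,\quad u>0\quad\text{in }\Omega,\qquad\qquad
u=0,\quad|\nabla u|=1\quad\text{on }\Gamma=\pa\Omega .
\end{equation}
(This passage from capillarity to a Bernoulli problem is used for minimizers in~\cite{CEL}.) The solutions of~\eqref{flame} are the self--similar extinction profiles in the flame propagation model of Caffarelli and V\'azquez~\cite{CV}. The radial ones are studied in~\cite{GHV,LMZ}, and convergence to the radial profile is proved in~\cite{AC} for a special class of nonradial data. Our argument covers this limit problem as well.

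\begin{theorem}\label{thm:flame}
Let $\Omega\subset\R^2$ be a bounded, simply connected, smooth domain, and let $u\in C^\infty(\overline\Omega)$ solve~\eqref{flame}. Then $\Omega$ is a disk centered at the origin and $u$ is radial. The pair $(\Omega,u)$ is unique.
\end{theorem}

Simple connectedness is needed, since there is a solution on an annulus~\cite{GHV,LMZ}.

Let us fix the notation. We set $r=|x|$, we denote by $V$ the tangential part of $x$, and we put $\mL=\Delta-V\cdot\nabla$. On a shrinker one has the standard identities (see~\cite{Hu,CM})
\begin{equation}\label{ids}
\mL(x\cdot e)=-x\cdot e\quad(e\in\R^3),\qquad
\nabla V=I-HA,\qquad \nabla H=AV,\qquad \mL H=(1-|A|^2)H .
\end{equation}
Along $\Gamma$ we denote by $\tau$ the unit tangent, by $k=\pa_\tau n\cdot\tau$ the curvature, by $p=x\cdot n$ the support function, by $\mu=\cos\theta\,n-\sin\theta\,e_3$ the outer conormal of $\Sigma$, and by $k_g=\pa_\tau\mu\cdot\tau$ the geodesic curvature. From~\eqref{shr} we get
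\begin{equation}\label{bdry}
A\tau=k\sin\theta\,\tau,\qquad H=p\sin\theta,\qquad k_g=k\cos\theta,\qquad V\cdot\mu=p\cos\theta .
\end{equation}
In particular $\tau$ and $\mu$ are principal directions.

\medskip

\emph{Strategy of the proof.}
First, in Section~\ref{sec:frankel} we prove a property of Frankel type in a wedge of opening $\theta$, by minimizing the hyperbolic distance between two pieces of $\Sigma$. The scheme, a two--point function combined with Bony's maximum principle, is borrowed from~\cite{Law}. The argument works only across the enclosed region. In Section~\ref{sec:star} we show that this one--sided information is enough: it excludes one of the two kinds of tangency between $\Gamma$ and the lines through the origin, and a count of turning numbers excludes the other. The positivity of $H$ then follows by cutting $\Sigma$ with a tangent plane through the origin, as in~\cite{Br,Ros}.

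Second, in Section~\ref{sec:convex} we write the Codazzi equation as a first order system for $A/H$. We find a vector field, supported where the Gauss curvature is negative, with negative divergence and nonnegative flux. This gives Theorem~\ref{thm:convex}.

Third, in Section~\ref{sec:ineq} we construct another vector field from the same system and from a Bessel function. It yields, for every angle,
\[
\int_0^{2\pi}(r^2-\sigma_0)^2\,d\vartheta\le10\tan^2\theta\int_0^{2\pi}r^2\,d\vartheta ,
\]
where $r=r(\vartheta)$ is the polar equation of $\Gamma$ and $\sigma_0\approx3.16$ is a universal constant. At $\theta=0$ this is Theorem~\ref{thm:flame}. For small $\theta$ it confines all disks to a neighborhood of the radial solution, where we conclude by a linear analysis (Section~\ref{sec:thin}).

\medskip

We stress what is not proved here. The constant $\theta_0$ is not explicit, and for $\theta=\pi/3$ we obtain convexity and a priori bounds (Corollary~\ref{cor:bounds}), but not rotational symmetry. Clusters whose unbounded surface is not planar are not treated.

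\section{A Frankel property in a wedge}\label{sec:frankel}

In this section $\Sigma$ is any $\theta$--cap, $e$ is a unit vector and $\ell(x)=x\cdot e$.

\begin{lemma}\label{lem:nodal}
If $e\ne\pm e_3$, every connected component of $\Sigma\cap\{\ell\neq0\}$ meets $\Gamma$.
\end{lemma}

\begin{proof}
The operator $\mL$ is symmetric for the weight $e^{-r^2/2}$. By~\eqref{ids}, $z$ is a positive Dirichlet eigenfunction of $-\mL$, so the first eigenvalue is $1$, and it is simple. If a component $D$ does not meet $\Gamma$, the function $\ell\,\mathbf 1_D$ vanishes on $\Gamma$ and has Rayleigh quotient $1$. Hence it is a nonzero multiple of $z$, and $D=\Sigma\setminus\Gamma$. Then $\ell=0$ on $\Gamma$, so that $\Gamma$ lies in a line, which is absurd.
\end{proof}

\begin{proposition}\label{prop:frankel}
Assume that $e\cdot e_3=-\cos\theta$, and let $\mW=\{z\ge0,\ \ell>0\}$. Let $B$ be a connected subset of $\Omega\cap\mW$. Then at most one connected component of $\Sigma\cap\mW$ meets $\overline B$.
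\end{proposition}

\begin{proof}
Suppose that two distinct components $S_1,S_2$ meet $\overline B$. Each $S_i$ is a connected, properly embedded surface in the convex set $\mW$, transversal to $\{z=0\}$ along its boundary. Therefore it divides $\mW$ into two parts. Let $K_i$ be the union of $S_i$ and of the part into which $\nu$ points.

The connected set $B\subset\Omega$ lies in the other part. Since $S_2$ meets $\overline B$ and misses $S_1$, it is disjoint from $K_1$, and in the same way $S_1$ is disjoint from $K_2$. Thus the connected set $K_1$ misses $S_2$ and is not contained in $K_2$. It follows that $K_1\cap K_2=\emptyset$.

For $a\ne b$ in $\mW$ we define
\[
F(a,b)=\log\frac{|a-b|^2}{\ell(a)\ell(b)} .
\]
With $w=a-b$, we have
\begin{equation}\label{gradF}
\ell(a)\nabla_aF=\frac{2\ell(a)}{|w|^2}\,w-e,\qquad
\ell(b)\nabla_bF=-\frac{2\ell(b)}{|w|^2}\,w-e .
\end{equation}
These two vectors are exchanged by the reflection $v\mapsto v^*=v-2|w|^{-2}(v\cdot w)w$, and their common length is $(1+4\ell(a)\ell(b)/|w|^2)^{1/2}>1$.

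\emph{Existence of a minimum.}
Since $w\cdot\nabla_aF=1+\ell(b)/\ell(a)>0$, and symmetrically in $b$, the function $F$ decreases when the segment $[a,b]$ is shortened. Every segment from $K_1$ to $K_2$ contains a segment from $S_1$ to $S_2$. Hence $F$ has the same infimum on $K_1\times K_2$ and on $S_1\times S_2$.

Take a minimizing sequence $(a_j,b_j)\in S_1\times S_2$ converging to $(a,b)\in\Sigma\times\Sigma$. Suppose that $a=b$, and take a chart of $\Sigma$ around this point with convex image. The points $a_j,b_j$ lie in different components of $\{\ell>0\}$, so $\ell$ has a nonpositive interior minimum on the coordinate segment joining them. Taylor's formula at this minimum gives $\ell(a_j),\ell(b_j)\le C|a_j-b_j|^2$. Then $F(a_j,b_j)\to+\infty$, which is impossible.

Thus $a\ne b$, and $\ell(a),\ell(b)>0$ because $F(a_j,b_j)$ is bounded above. This shows that the set $M\subset S_1\times S_2$ of minimum points is nonempty and compact.

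\emph{The minimum points are not on $\Gamma$.}
Let $(a,b)\in M$ with $a\in\Gamma$. The tangent cone of $K_1$ at $a$ is $\{v:\ v\cdot\nu\ge0,\ v\cdot e_3\ge0\}$. Hence $\nabla_aF=\alpha\nu+\beta e_3$ with $\alpha,\beta\ge0$, which implies $\nabla_aF\cdot e_3\ge\cos\theta\,|\nabla_aF|$. On the other hand $w\cdot e_3\le0$, so~\eqref{gradF} gives
\[
\ell(a)\nabla_aF\cdot e_3\le\cos\theta<\cos\theta\,\ell(a)|\nabla_aF| ,
\]
a contradiction. The same applies to $b$. Therefore, on $M$, the unit vectors $N_a=\nabla_aF/|\nabla_aF|$ and $N_b=\nabla_bF/|\nabla_bF|$ are equal to $\nu(a)$ and $\nu(b)$.

\emph{Propagation of the minimum.}
If $v\perp N_a$, then $v^*\perp N_b$, and by~\eqref{gradF}
\[
\frac{e\cdot v}{\ell(a)}=\frac{e\cdot v^*}{\ell(b)}=\frac{2\,w\cdot v}{|w|^2}.
\]
Hence the second derivative of $F$ in $\R^6$ in the direction $(v,v^*)$ is
\begin{equation}\label{hess0}
-\frac{8(w\cdot v)^2}{|w|^4}+\frac{(e\cdot v)^2}{\ell(a)^2}+\frac{(e\cdot v^*)^2}{\ell(b)^2}=0 .
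\end{equation}
Near a point of $M$ in $S_1\times S_2$, choose smoothly an orthonormal basis $v_1,v_2$ of $N_a^\perp$. Let $Z_i$ be the projection of $(v_i,v_i^*)$ on the tangent space of $S_1\times S_2$. We denote by $dF$ and $\operatorname{Hess}F$ the intrinsic derivatives on $S_1\times S_2$, and by $\equiv$ equality up to $O(|dF|)$. Then $\nu(a)\equiv N_a$, $\nu(b)\equiv N_b$ and $Z_i\equiv(v_i,v_i^*)$. By~\eqref{hess0} and~\eqref{shr},
\[
\sum_{i=1}^2\operatorname{Hess}F(Z_i,Z_i)\equiv-H(a)|\nabla_aF|-H(b)|\nabla_bF|
\equiv-a\cdot\nabla_aF-b\cdot\nabla_bF=0 ,
\]
where the last equality holds because $F$ is homogeneous of degree zero.

Bony's maximum principle (\cite{Bo}, see~\cite[Corollary~9.7]{Bk}) states that, if a smooth function $\varphi\ge0$ satisfies $\sum_i\operatorname{Hess}\varphi(Z_i,Z_i)\le C|d\varphi|$, then its zero set is invariant under the local flows of the smooth vector fields $Z_i$. We apply it to $F-\min F$. The first components of $Z_1,Z_2$ span $T_aS_1$, so the projection of $M$ on $S_1$ is open. Being also compact, it is all of $S_1$. But this projection misses $\Gamma$, while $S_1$ meets $\overline B\subset\{z=0\}$. This contradiction ends the proof.
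\end{proof}

\section{Disks are star--shaped}\label{sec:star}

Let $\Gamma$ be a smooth Jordan curve in the plane, bounding $\Omega$. We call $x_0\in\Gamma$ a \emph{convex contact} if $p(x_0)=0$ and $x\cdot n(x_0)<0$ for all $x\in\Gamma\setminus\{x_0\}$ close to $x_0$.

\begin{lemma}\label{lem:turn}
Assume that $\Gamma$ has no convex contact, and that at every zero of $p$ it has finite order of contact with its tangent line. Then $0\in\Omega$, $p\ge0$, and every half--line from the origin meets $\Gamma$ exactly once.
\end{lemma}

\begin{proof}
We orient $\Gamma$ counterclockwise and write $x=\rho\,(\cos\vartheta,\sin\vartheta)$ with $\rho,\vartheta$ smooth functions of the arclength, letting $\rho$ change sign if $\Gamma$ passes through the origin. Let $\psi$ be the angle from $(\cos\vartheta,\sin\vartheta)$ to $\tau$. Then $p=\rho\sin\psi$, and $\psi\in\pi\mathbb Z$ exactly at the zeros of $p$.

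Near such a zero $x_0$, in the coordinates $(y_1,y_2)$ centered at $x_0$ with axes $\tau$ and $-n$, the curve is a graph $y_2=cy_1^j+O(y_1^{j+1})$ with $c\ne0$ and $j\ge2$. Hence
\[
\psi-\psi(x_0)=c\,j'\,y_1^{j-1}+O(y_1^j),
\]
where $j'=j$ if $x_0\ne0$, and $j'=j-1$ if $x_0=0$. So the zeros of $p$ are finitely many, and $\psi$ crosses a multiple of $\pi$ upwards only if $j$ is even and $c>0$. That would be a convex contact. Therefore all crossings are downwards.

In one turn, the increment of $\psi$ is $0$, $\pi$ or $2\pi$, according to whether the origin is inside, on or outside $\Gamma$. It is also $\pi$ times the number of upward crossings minus $\pi$ times the number of downward ones. Hence the origin is inside and there are no crossings. Thus $p$ does not change sign, and $p\ge0$ because $\int_\Gamma p=2|\Omega|$. Finally $\vartheta'=p/\rho^2$, so $\vartheta$ is strictly increasing.
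\end{proof}

\begin{lemma}\label{lem:strict}
If a $\theta$--cap has $H\ge0$, then $H>0$ on $\Sigma$, boundary included.
\end{lemma}

\begin{proof}
At the highest point $H=z>0$. By~\eqref{ids} and the strong maximum principle, $H>0$ in the interior. On $\Gamma$ we have $\pa_\mu H=A(\mu,\mu)\cot\theta\,H$, so Hopf's lemma excludes boundary zeros.
\end{proof}

\begin{proposition}\label{prop:star}
If a $\theta$--cap is homeomorphic to a disk, then $H>0$.
\end{proposition}

\begin{proof}
Near $\Gamma$, the surface is the graph of a solution of an analytic elliptic equation, which vanishes on $\Gamma$ and has gradient of constant nonzero length there. By~\cite{KN}, $\Gamma$ is analytic, so its contact with every line has finite order.

Suppose that $x_0$ is a convex contact, and let $e=-\nu(x_0)$ and $\ell=x\cdot e$. Then $e\cdot e_3=-\cos\theta$, and both $\ell$ and its gradient on $\Sigma$ vanish at $x_0$. On the plane we have $\ell=-\sin\theta\,x\cdot n(x_0)$. Hence $\ell>0$ on two short arcs of $\Gamma$, one on each side of $x_0$, and on a connected subset $B$ of $\Omega$ whose closure contains them. By Proposition~\ref{prop:frankel}, the two arcs belong to the same component of $\Sigma\cap\{\ell>0\}$.

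A simple path joining them in this component cuts off from the disk $\Sigma$ a smaller disk $\Sigma'$, which is a neighborhood of $x_0$ in $\Sigma$ and has $\ell\ge0$ on its boundary. By Lemma~\ref{lem:nodal}, $\ell\ge0$ in $\Sigma'$. Since $\mL\ell=-\ell\le0$ there, Hopf's lemma gives $\pa_\mu\ell(x_0)<0$, a contradiction. Thus Lemma~\ref{lem:turn} applies to $\Gamma$.

Suppose now that $H(x_1)=0$ at an interior point, and let $\ell=x\cdot\nu(x_1)$. We have $\nu(x_1)\ne\pm e_3$, because $z(x_1)>0$. By Lemma~\ref{lem:turn}, each of the sets $\Gamma\cap\{\ell>0\}$ and $\Gamma\cap\{\ell<0\}$ is a single arc. By Lemma~\ref{lem:nodal}, the sets $\Sigma\cap\{\ell>0\}$ and $\Sigma\cap\{\ell<0\}$ are then connected.

On the other hand, $\ell$ is a nontrivial solution of $\mL\ell+\ell=0$ that vanishes at $x_1$ together with its gradient. Its zero set therefore divides a neighborhood of $x_1$ into at least four sectors, on which the sign alternates~\cite{Ch}. Joining two positive sectors, we get a Jordan curve in $\{\ell>0\}\cup\{x_1\}$ with negative sectors on both of its sides. Since $\Sigma$ is a disk, this disconnects $\{\ell<0\}$, a contradiction.

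So $H$ has no interior zero. It is positive at the highest point, and we conclude by Lemma~\ref{lem:strict}.
\end{proof}

To treat Theorem~\ref{thm:flame} at the same time, we call \emph{flame} a pair $(\Omega,u)$ as in its statement. For a flame we set
\[
\theta=0,\qquad\Sigma=\overline\Omega,\qquad V=x,\qquad\mu=n,\qquad A=-D^2u,\qquad H=\tr A=u-x\cdot\nabla u .
\]
Then $\nabla H=AV$ and $\mL H=H$. On $\Gamma$ we have $\nabla u=-n$, so that $A\tau=k\tau$ and $H=p$.

\begin{lemma}\label{lem:flamestar}
Every flame has $H>0$ on $\overline\Omega$.
\end{lemma}

\begin{proof}
We have $\mL|\nabla u|^2=2|A|^2\ge0$, and $|\nabla u|$ equals $1$ on $\Gamma$ and vanishes at the maximum of $u$. Hopf's lemma gives $A(n,n)>0$, that is, $k<p$. Hence $k<0$ at the zeros of $p$, and Lemma~\ref{lem:turn} gives $H=p\ge0$ on $\Gamma$. By the maximum principle $H>0$ in $\Omega$. Since $\pa_nH=A(n,n)H$ on $\Gamma$, there are no boundary zeros.
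\end{proof}

\section{Convexity}\label{sec:convex}

In this section and in the next one, $\Sigma$ is either a $\theta$--cap with $H>0$ or a flame. We put $h=H^2$ in the first case and $h=0$ in the second, and we define
\[
T=A/H,\qquad\delta=\det T .
\]
The Codazzi equation gives $\dv A=\nabla H=AV$. Hence $\dv T=(T-T^2)V$, and $T-T^2=\delta I$ because $\tr T=1$. Denoting by $K$ the Gauss curvature, in both cases we have
\begin{equation}\label{system}
\dv T=\delta V,\qquad\nabla V=I-hT,\qquad K=\delta h,\qquad|V|^2+h=r^2 ,
\end{equation}
and, on $\Gamma$,
\begin{equation}\label{systemb}
p>0,\qquad T\tau=\frac kp\,\tau,\qquad k_g=k\cos\theta,\qquad V\cdot\mu=p\cos\theta .
\end{equation}
Let $s\le1-s$ be the eigenvalues of $T$, and let $t=1-2s\ge0$, so that $\delta=s(1-s)=(1-t^2)/4$. On the open set $\{t>0\}$ we define the reflection $P$ and the vector fields $\xi,\omega$ by
\[
P=\frac{2T-I}{t},\qquad\xi=PV,\qquad\omega=\frac12P\dv P .
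\]
Note that $|\xi|=|V|$.

\begin{lemma}\label{lem:frame}
On $\{t>0\}$ one has
\begin{equation}\label{frame}
\nabla t=2\delta\xi-2t\omega,\qquad\dv\xi=2\omega\cdot\xi-th,\qquad\dv\omega=-\delta h .
\end{equation}
On $\Gamma\cap\{t>0\}$ one has $\omega\cdot\mu=k\cos\theta$, and
\begin{equation}\label{frameb}
\xi\cdot\mu=p\cos\theta\ \ \text{ if }k=sp,\qquad\qquad
\xi\cdot\mu=-p\cos\theta\ \ \text{ if }k=(1-s)p .
\end{equation}
\end{lemma}

\begin{proof}
The first equation in~\eqref{system} reads $P\nabla t+t\dv P=2\delta V$. Applying $P$ we get the formula for $\nabla t$. Next,
\[
\dv\xi=\dv P\cdot V+\tr\big(P(I-hT)\big)=2\omega\cdot\xi-th .
\]
If $E_1,E_2$ is a local orthonormal frame of eigenvectors, with $P=2E_2\otimes E_2-I$, then
\[
\dv P=2(\dv E_2)E_2-2(\dv E_1)E_1,\qquad\omega=(\dv E_1)E_1+(\dv E_2)E_2 .
\]
The structure equation of the frame is $\dv\omega=-K$. Along $\Gamma$ the frame consists of $\pm\tau$ and $\pm\mu$, whence $\omega\cdot\mu=k_g$ and~\eqref{frameb}.
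\end{proof}

Where $s\ne0$ we set $\sigma=1/s$, and where also $t>0$ we set $Y=\sigma\omega-\xi$. Since $t=(\sigma-2)/\sigma$ and $\delta=(\sigma-1)/\sigma^2$, formulas~\eqref{frame} give
\[
\nabla\sigma=\xi-(\sigma-2)Y,\qquad
\sigma\dv Y=-\big(\xi+(\sigma-2)Y\big)\cdot(\xi+Y)-h .
\]
Hence, for every smooth function $b=b(\sigma)$,
\begin{equation}\label{divbY}
\sigma\dv(bY)=-(\sigma-2)(\sigma b)'\,|Y|^2+\big((\sigma b)'-\sigma b\big)\,\xi\cdot Y-b\,r^2 .
\end{equation}

\begin{proposition}\label{prop:convex}
One has $s>0$ on $\Sigma$.
\end{proposition}

\begin{proof}
Consider the vector field $X$ equal to $e^{1/s}(\omega-s\xi)$ on $\{s<0\}$ and to zero elsewhere. It is smooth, because $s,\omega,\xi$ are smooth near $\{s\le0\}$. By~\eqref{divbY} with $b=e^\sigma/\sigma$,
\[
\dv X=-e^{1/s}\big(t|Y|^2+s^2r^2\big)\qquad\text{on }\{s<0\} .
\]
By Lemma~\ref{lem:frame}, at each point of $\Gamma\cap\{s<0\}$ the quantity $(\omega-s\xi)\cdot\mu$ is either $0$ or $p\cos\theta$. Thus $X\cdot\mu\ge0$ on $\Gamma$, and the divergence theorem shows that $\{s<0\}$ is empty.

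By~\eqref{frame} we have $\nabla s=t\omega-\delta\xi$ on $\{t>0\}$. Taking the divergence,
\[
\Delta s+(2\omega+t\xi)\cdot\nabla s+2(1-s)(\omega\cdot\xi)\,s=0 .
\]
If $s$ had an interior zero, the strong maximum principle would give $s\equiv0$. Then $\omega\equiv0$, and $k\equiv0$ on $\Gamma$, which is impossible. At a boundary zero we would have $\pa_\mu s=k\cos\theta\ge0$, against Hopf's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Clearly $(iii)$ implies $(i)$, and $(i)$ implies $(ii)$ by Proposition~\ref{prop:star}. Assume $(ii)$. By Lemma~\ref{lem:strict} and Proposition~\ref{prop:convex}, $A$ is positive definite, and $0<k<p$ on $\Gamma$.

At an interior critical point of $\nu\cdot e_3$ we have $\nu=\pm e_3$, and the sign is positive because $x\cdot\nu>0$. Hence $\nu\cdot e_3\ge\cos\theta$ on $\Sigma$. An upward vertical half--line can therefore cross $\Sigma$ only to leave the enclosed region, so $\Sigma$ is a graph over $\overline\Omega$ with slope at most $\tan\theta$. The set $\Omega$ is connected and has $k>0$, so it is strictly convex. It contains the origin because $p>0$.
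\end{proof}

\section{An integral inequality for the contact curve}\label{sec:ineq}

We now know that $0\le t<1$ and $2\le\sigma<\infty$. Let
\[
I_0(\zeta)=\frac1{2\pi}\int_0^{2\pi}e^{\zeta\cos\varphi}\,d\varphi
\]
be the modified Bessel function. The function $g=I_0'/I_0$ is odd, analytic and tends to $1$ at $+\infty$. Its derivative is a variance, hence it is positive, and Bessel's equation gives $g'=1-g^2-g/\zeta$. We define $R(t)=4g^{-1}(t)$ for $t\in(-1,1)$. This is an odd analytic function, and
\begin{equation}\label{Rode}
R'(t)=\frac1{q(t)},\qquad q(t):=\frac{1-t^2}4-\frac t{R(t)}>0 .
\end{equation}
For $\sigma>1$ we put $\mR(\sigma)=R(1-2/\sigma)$.

\begin{lemma}\label{lem:sigma0}
There exists $\sigma_0\in(2,4)$ such that $\mR(\sigma_0)=\sigma_0$, $\mR'(\sigma_0)=2$ and
\[
\mR(\sigma)\le2\sigma-\sigma_0\qquad\forall\sigma\in(1,\sigma_0] .
\]
\end{lemma}

\begin{proof}
By~\eqref{Rode}, $\mR'=2/(\sigma^2q)$, where $\sigma^2q=\sigma-1-\sigma^2t/R$. For $\sigma\le2$ this quantity is less than $1$. For $\sigma>2$ it is equal to $1-(\sigma-2)(\sigma-\mR)/\mR$. Hence $\mR'>2$ as long as $\mR<\sigma$. Since $\mR(2)=0$, there is a first point $\sigma_0\in(2,4)$ at which $\mR=\sigma$, and there $\mR'=2$. The inequality follows by integration.
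\end{proof}

We define a vector field on $\Sigma$ by
\[
W=\begin{cases}
R^2\omega-2R\xi&\text{where }\sigma\le\sigma_0,\\[2pt]
\sigma_0^2\,\omega-2\sigma_0\,\xi+b(\sigma)Y&\text{where }\sigma\ge\sigma_0,
\end{cases}
\qquad\quad b(\sigma)=\frac{4\sigma_0}{\sigma}\big(e^{\sigma-\sigma_0}-1\big),
\]
with $R=R(t)$, and $W=0$ where $t=0$.

This field is of class $C^1$. Indeed, by Lemma~\ref{lem:sigma0}, the coefficients of $\omega$ and $\xi$ match to first order at $\sigma_0$. Moreover $t^2$ is smooth on $\Sigma$, hence so are the function $R^2$ and the tensor $Q=(R/t)(2T-I)$. Near $\{t=0\}$ we can write
\[
W=\tfrac12Q\dv Q-\tfrac14\nabla(R^2)-2QV .
\]

\begin{lemma}\label{lem:div}
One has $\dv(W+r^2V)\le10\,h$ on $\Sigma$.
\end{lemma}

\begin{proof}
By~\eqref{system}, $\dv(r^2V)=4|V|^2+(2-r^2)h$. It is thus enough to prove that
\begin{equation}\label{divW}
\dv W\le-4|V|^2+8h .
\end{equation}

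Let first $2<\sigma\le\sigma_0$. Put $Z=R\omega-\xi$ and $\kappa=t/(qR)>0$. By~\eqref{frame} and~\eqref{Rode}, $\nabla R=2\xi-2\kappa Z$. Therefore
\begin{align*}
\dv W&=2\nabla R\cdot Z-4(Z+\xi)\cdot\xi+(2Rt-R^2\delta)h\\
&=-4\kappa|Z|^2-4|V|^2+(2Rt-R^2\delta)h ,
\end{align*}
and~\eqref{divW} follows from $R\le\sigma_0<4$.

Let now $\sigma\ge\sigma_0$. By~\eqref{frame},
\[
\dv(\sigma_0^2\omega-2\sigma_0\xi)=-\frac{4\sigma_0}\sigma(\xi+Y)\cdot\xi+(2\sigma_0t-\sigma_0^2\delta)h .
\]
We have $b\ge0$, $(\sigma b)'>0$ and $(\sigma b)'-\sigma b=4\sigma_0$. So the terms in $\xi\cdot Y$ cancel when we add $\dv(bY)$ from~\eqref{divbY}, and
\[
\dv W\le-\frac{4\sigma_0+b}{\sigma}\,|V|^2+8h .
\]
With $y=\sigma-\sigma_0$, the inequality $\sigma_0>2$ gives $\sigma b\ge4\sigma_0(y+y^2/2)\ge4y\sigma$. Hence $4\sigma_0+b\ge4\sigma$, and~\eqref{divW} follows.

Finally, in the interior of $\{t=0\}$ we have $W=0$ and $V=4\dv T=0$, so~\eqref{divW} holds there. It extends to the remaining points by continuity.
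\end{proof}

\begin{lemma}\label{lem:flux}
One has $W\cdot\mu\ge\cos\theta\,(\sigma_0^2k-2\sigma_0p)$ on $\Gamma$.
\end{lemma}

\begin{proof}
Let $\hat\sigma=p/k>1$. If $k=sp$, then $\hat\sigma=\sigma$ and $\mR(\hat\sigma)=R$. If $k=(1-s)p$, then $\hat\sigma\le2$ and $\mR(\hat\sigma)=-R$.

Suppose that $\sigma\le\sigma_0$. In both cases $\hat\sigma\le\sigma_0$, and Lemma~\ref{lem:frame} gives $W\cdot\mu=k\cos\theta\,(\mR^2-2\mR\hat\sigma)$, with $\mR=\mR(\hat\sigma)$. Hence
\[
W\cdot\mu-\cos\theta\,(\sigma_0^2k-2\sigma_0p)=k\cos\theta\,(\sigma_0-\mR)(2\hat\sigma-\sigma_0-\mR),
\]
which is nonnegative by Lemma~\ref{lem:sigma0}.

Suppose that $\sigma\ge\sigma_0$. If $k=sp$, then $Y\cdot\mu=0$ and equality holds. Otherwise $\xi\cdot\mu<0$ and $Y\cdot\mu>0$, so that $W\cdot\mu\ge\sigma_0^2k\cos\theta$.
\end{proof}

\begin{proposition}\label{prop:ineq}
Let $r=r(\vartheta)$ be the polar equation of $\Gamma$. Then
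\begin{equation}\label{main}
\int_0^{2\pi}(r^2-\sigma_0)^2\,d\vartheta\le10\tan^2\theta\int_0^{2\pi}r^2\,d\vartheta .
\end{equation}
\end{proposition}

\begin{proof}
On $\Gamma$, the length element multiplied by $p$ is $r^2d\vartheta$, and $\int_\Gamma k=2\pi$. By Lemmas~\ref{lem:div} and~\ref{lem:flux},
\[
\cos\theta\int_0^{2\pi}(r^2-\sigma_0)^2\,d\vartheta
=\cos\theta\int_\Gamma(\sigma_0^2k-2\sigma_0p+r^2p)
\le\int_\Gamma(W+r^2V)\cdot\mu\le10\int_\Sigma h .
\]
For a flame $h=0$, and we are done. For a cap, integrating $\dv V=2-h$ and using $|\Sigma|\le|\Omega|/\cos\theta$, we find
\[
\int_\Sigma h=2|\Sigma|-2\cos\theta\,|\Omega|\le\frac{\sin^2\theta}{\cos\theta}\,2|\Omega|
=\frac{\sin^2\theta}{\cos\theta}\int_0^{2\pi}r^2\,d\vartheta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flame}]
By~\eqref{main} with $\theta=0$, $\Omega$ is the disk of radius $r_0:=\sqrt{\sigma_0}$ centered at the origin. The function $u$ is the first Dirichlet eigenfunction of $\mL$ on this disk. Hence it is radial, and it is determined by the condition $|\nabla u|=1$ on $\Gamma$.
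\end{proof}

\begin{corollary}\label{cor:bounds}
For every $\theta_1<\pi/2$, the $\theta$--caps homeomorphic to a disk with $\theta\le\theta_1$ have uniformly bounded diameter and second fundamental form.
\end{corollary}

\begin{proof}
By~\eqref{main}, $\int r^4\,d\vartheta$ is bounded in terms of $\theta_1$. Let $d=\max_\Gamma r$, and assume that $d\ge2$. Since $0<k<p\le d$, Blaschke's rolling theorem shows that $\Omega$ contains a disk of radius $1/d$ tangent to $\Gamma$ at a farthest point. This disk lies in $\{r\ge d/2\}$ and is seen from the origin under an angle of at least $2/d^2$. Hence $d^2\le8\int r^4\,d\vartheta$. Finally $z\le d\tan\theta$ and $|A|\le H\le|x|$.
\end{proof}

\section{Analysis of thin lenses}\label{sec:thin}

In polar coordinates, the regular solutions of $\Delta f-x\cdot\nabla f+f=0$ with angular frequency $m\ge0$ have radial part proportional to
\begin{equation}\label{series}
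f_m(r)=\sum_{i=0}^\infty c_i\,r^{m+2i},\qquad c_0=1,\qquad4i(m+i)\,c_i=(m+2i-3)\,c_{i-1} .
\end{equation}
For $m=0$ this is the function $\eta(r)=1-r^2/4-r^4/64-\dots$ of~\cite[Section~3]{BHM}, whose coefficients after the first are all negative. A multiple of $\eta$ is a flame, so by the proof of Theorem~\ref{thm:flame} the positive zero of $\eta$ is $r_0$. Since $\eta<0$ at $r^2=18/5$, we have
\begin{equation}\label{range}
2<\sigma_0<18/5 .
\end{equation}
We denote by $D$ the disk $\{r<r_0\}$ in the plane.

\begin{lemma}\label{lem:nondeg}
The problem
\begin{equation}\label{lin}
\Delta f-x\cdot\nabla f+f=0\quad\text{in }D,\qquad\quad\pa_rf=\Big(r_0-\frac1{r_0}\Big)f\quad\text{on }\pa D
\end{equation}
has only the zero solution.
\end{lemma}

\begin{proof}
By Fourier expansion, we have to check that $r_0f_m'(r_0)\ne(\sigma_0-1)f_m(r_0)$ for all $m$. For $m=0$ this holds because $\eta(r_0)=0\ne\eta'(r_0)$. For $m=1$ it holds because $f_1=r$ and $\sigma_0\neq2$. For $m\ge2$, formula~\eqref{series} gives $2ic_i\ge c_{i-1}/6>0$. Hence, by~\eqref{range},
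\[
r_0f_m'(r_0)\ge(2+\sigma_0/6)f_m(r_0)>(\sigma_0-1)f_m(r_0) .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:rot}
If $\theta$ is small enough, every $\theta$--cap homeomorphic to a disk is rotationally symmetric about the vertical axis.
\end{proposition}

\begin{proof}
Let $f=(x\times\nu)\cdot e_3$ be the normal component of the rotation field about the vertical axis. The cap is rotationally symmetric if $f\equiv0$. Since rotations preserve the equation $H=x\cdot\nu$, we have $\mL f+(|A|^2+1)f=0$. By~\eqref{bdry},
\[
\pa_\mu f=A(\mu,\mu)\,(x\times\mu)\cdot e_3=\cos\theta\,(p-k)f\qquad\text{on }\Gamma .
\]
Thus, for all $\varphi\in H^1(\Sigma)$,
\begin{equation}\label{weak}
\int_\Sigma\big(\nabla f\cdot\nabla\varphi-(|A|^2+1)f\varphi\big)e^{-r^2/2}
=\cos\theta\int_\Gamma(p-k)f\varphi\,e^{-r^2/2} .
\end{equation}

Assume, by contradiction, that there are $\theta_j$--caps $\Sigma_j$, homeomorphic to a disk, with $\theta_j\to0$ and $f\not\equiv0$. By Theorem~\ref{thm:convex} they are graphs of functions $u_j$ over convex sets $\Omega_j$, with $|\nabla u_j|\le\tan\theta_j$. By~\eqref{main}, the area of the symmetric difference of $\Omega_j$ and $D$ tends to zero. By convexity, $\Omega_j\to D$ in the Hausdorff distance, and the normals of $\Gamma_j$ converge uniformly. Hence the polar equations $r_j$ converge to $r_0$ in $C^1$.

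We parametrize $\Sigma_j$ over $\overline D$ by
\[
y\mapsto\big(\Phi_j(y),u_j(\Phi_j(y))\big),\qquad\Phi_j(y)=\frac{r_j(\vartheta(y))}{r_0}\,y .
\]
These maps converge to the inclusion in $W^{1,\infty}$, and $|A|\le x\cdot\nu\to0$ uniformly. On the boundary $p\to r_0$ uniformly. The curvatures are bounded, because $0<k<p$, and they converge to $1/r_0$ weakly$^*$ in $L^\infty$, because the normals converge.

Normalize the functions $f$ in $L^2(D)$. Taking $\varphi=f$ in~\eqref{weak} and using the trace inequality
\[
\int_{\pa D}f^2\le\varepsilon\int_D|\nabla f|^2+C_\varepsilon\int_Df^2,
\]
we see that they are bounded in $H^1(D)$. A subsequence converges weakly in $H^1(D)$, and strongly in $L^2(D)$ and in $L^2(\pa D)$. Passing to the limit in~\eqref{weak}, we obtain a nonzero weak solution of~\eqref{lin}. It is smooth by elliptic regularity, and this contradicts Lemma~\ref{lem:nondeg}.
\end{proof}

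\begin{proof}[Proof of Theorem~\ref{thm:thin}]
By Theorem~\ref{thm:convex} and Proposition~\ref{prop:rot}, for small $\theta$ every $\theta$--cap homeomorphic to a disk is the graph of a radial function. We write this function as $aU(\rho)$, where $\rho$ is the distance from the axis and $a$ is the height of the cap. By Corollary~\ref{cor:bounds}, $a\le C\tan\theta$. With $\varepsilon=a^2$, equation~\eqref{shr} becomes
\[
U''=(1+\varepsilon U'^2)\Big[\Big(\rho-\frac1\rho\Big)U'-U\Big],\qquad U(0)=1,\quad U'(0)=0 .
\]
Near $\rho=0$ this problem has a unique $C^2$ solution, given by the contraction argument of~\cite[Section~2]{BHM}. The contraction is polynomial in $(U,\varepsilon)$, so its fixed point depends smoothly on $\varepsilon$. Away from $\rho=0$ the equation is regular, and for $\varepsilon=0$ the solution is $\eta$. Hence, for small $|\varepsilon|$, the solution $U_\varepsilon$ exists on $[0,2r_0]$ and depends smoothly on $\varepsilon$.

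Since $\eta'(r_0)<0$, the first zero $\rho_\varepsilon$ of $U_\varepsilon$ is a smooth function of $\varepsilon$. So is $G(\varepsilon)=-U_\varepsilon'(\rho_\varepsilon)$, and $G(0)>0$. The angle condition reads
\[
\tan\theta=a\,G(a^2).
\]
The right hand side vanishes at $a=0$ and is strictly increasing for small $a$. Therefore, for every small $\theta$, exactly one small value of $a$ satisfies this condition. This proves existence and uniqueness.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} R.~Abrams and S.~Choi, \emph{Regularity and asymptotic behavior of laminar flames in higher dimensions}, arXiv:1911.06916.

\bibitem{BHM} P.~Baldi, E.~Haus and C.~Mantegazza, \emph{Existence of a lens--shaped cluster of surfaces self--shrinking by mean curvature}, arXiv:1811.07822.

\bibitem{Bo} J.-M.~Bony, \emph{Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es}, Ann. Inst. Fourier \textbf{19} (1969), 277--304.

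\bibitem{Bk} S.~Brendle, \emph{Ricci flow and the sphere theorem}, Graduate Studies in Mathematics, vol.~111, Amer. Math. Soc., 2010.

\bibitem{Law} S.~Brendle, \emph{Embedded minimal tori in $S^3$ and the Lawson conjecture}, Acta Math. \textbf{211} (2013), 177--190.

\bibitem{Br} S.~Brendle, \emph{Embedded self--similar shrinkers of genus $0$}, Ann. of Math. \textbf{183} (2016), 715--728.

\bibitem{CV} L.~A.~Caffarelli and J.~L.~V\'azquez, \emph{A free--boundary problem for the heat equation arising in flame propagation}, Trans. Amer. Math. Soc. \textbf{347} (1995), 411--441.

\bibitem{Ch} S.-Y.~Cheng, \emph{Eigenfunctions and nodal sets}, Comment. Math. Helv. \textbf{51} (1976), 43--55.

\bibitem{CEL} O.~Chodosh, N.~Edelen and C.~Li, \emph{Improved regularity for minimizing capillary hypersurfaces}, Ars Inven. Anal. (2025).

\bibitem{CM} T.~H.~Colding and W.~P.~Minicozzi II, \emph{Generic mean curvature flow I: generic singularities}, Ann. of Math. \textbf{175} (2012), 755--833.

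\bibitem{Fr} A.~Freire, \emph{Mean curvature motion of graphs with constant contact angle at a free boundary}, arXiv:0812.1573.

\bibitem{GHV} V.~A.~Galaktionov, J.~Hulshof and J.~L.~V\'azquez, \emph{Extinction and focusing behaviour of spherical and annular flames described by a free boundary problem}, J. Math. Pures Appl. \textbf{76} (1997), 563--608.

\bibitem{Hu} G.~Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. \textbf{31} (1990), 285--299.

\bibitem{KN} D.~Kinderlehrer and L.~Nirenberg, \emph{Regularity in free boundary problems}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{4} (1977), 373--391.

\bibitem{LMZ} H.~Liu, S.~Munoz and Z.~Zhao, \emph{Singularity formation and self--shrinkers for the parabolic Bernoulli problem}, arXiv:2608.22574.

\bibitem{Ros} A.~Ros, \emph{A two--piece property for compact minimal surfaces in a three--sphere}, Indiana Univ. Math. J. \textbf{44} (1995), 841--849.

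\bibitem{Lens} O.~C.~Schn\"urer et al., \emph{Evolution of convex lens--shaped networks under curve shortening flow}, arXiv:0711.1108.

\end{thebibliography}

\end{document}
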